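# A Zador theorem for randomized greedy vector quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy quantization sequences converge at the optimal order $n^{-1/d}$, but their normalized error and their empirical measure need not have limits. We prove that both limits exist, in every dimension and for every norm, once the greedy step is randomized. The next point is drawn with a weight involving the power $\beta$ of the gain it brings. The case $\beta=0$ is $k$-means++, and $\beta\to\infty$ is the exact greedy step. For every finite $\beta$, under the moment assumption of Zador's theorem, the normalized error converges almost surely to a universal multiple of Zador's limit, and the points are distributed like those of optimal quantizers. We also obtain the exact distortion mismatch constant and a version for sequences computed from a sample. The universal multiple tends to $1$ with the dimension. For exact greedy sequences on the line, we show that the two limits never both exist for a regular density.

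## 1. Introduction

Fix $d\ge1$, $r>0$ and a norm $\|\cdot\|$ on $\mathbb R^d$. Let $P$ be a probability distribution with a finite moment of order $r$, and let $h$ be the density of its absolutely continuous part with respect to the Lebesgue measure $\lambda_d$. The $L^r$-quantization error of a finite grid $\Gamma$ and the optimal error at level $n$ are

$$e_r(\Gamma,P)=\Big(\int d(x,\Gamma)^r\,P(dx)\Big)^{1/r},\qquad e_{r,n}(P)=\min_{|\Gamma|\le n}e_r(\Gamma,P).$$

Set

$$I=\int h^{\frac d{d+r}}\,d\lambda_d,\qquad P_r=I^{-1}h^{\frac d{d+r}}\cdot\lambda_d .$$

The asymptotic theory of optimal grids rests on two results [GL, Theorems 6.2 and 7.5].

**Theorem 1.1.** *Assume that $P$ has a finite moment of some order $q>r$ and that $h\not\equiv0$.*

*(a) (Zador's theorem) $n^{r/d}e_{r,n}(P)^r\to J_{r,d}\,I^{1+r/d}$, where $J_{r,d}\in(0,\infty)$ does not depend on $P$.*

*(b) (Empirical measure theorem) If $P$ is absolutely continuous, the empirical measures of optimal $n$-grids converge weakly to $P_r$.*

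Optimal grids are hard to compute and must be recomputed for each $n$. Greedy quantization builds a single sequence instead. Write $a^{(n)}=\{a_1,\dots,a_n\}$ and let

$$G_n(y)=e_r(a^{(n)},P)^r-e_r(a^{(n)}\cup\{y\},P)^r$$

be the gain brought by a new point $y$. An *exact greedy sequence* takes for $a_{n+1}$ a maximizer of $G_n$.

Brancolini, Buttazzo, Santambrogio and Stepanov [BBSS] asked three questions about such sequences: the order of the error, its exact asymptotics, and the limiting distribution of the points. The first is well understood. The order is $n^{-1/d}$, as shown in increasing generality in [BBSS], by Luschgy and Pagès [LP], and by El Nmeir, Luschgy and Pagès [ELP]. The last two papers also bound the $L^s$-error for $s<r+d$, which is the distortion mismatch problem of [GLP].

The other two questions ask for an analogue of Theorem 1.1. The experiments in [ELP, Section 6.2] suggest that the empirical measure theorem might hold. However, [BBSS] shows that neither limit exists for the uniform distribution on $[0,1]$ with $r=1$. We show in Theorem 6.1 that such a failure is the rule on the line.

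The purpose of this paper is to prove that the full asymptotic theory is recovered, in every dimension, when the maximization is replaced by a random choice.

**Definition 1.2.** Let $\beta\in[0,\infty)$. A *$\beta$-greedy sequence* for $P$ starts from a given point $a_1$. Conditionally on $a_1,\dots,a_n$, the point $a_{n+1}$ has a distribution proportional to

$$G_n(y)^\beta\,d(y,a^{(n)})^r\,P(dy).$$

This makes sense as long as $e_r(a^{(n)},P)>0$. For fixed $a^{(n)}$, this distribution concentrates as $\beta\to\infty$ on the maximizers of $G_n$ in the support of $P$. For $\beta=0$, $r=2$ and the Euclidean norm, it is the $k$-means++ rule of Arthur and Vassilvitskii [AV].

Our main result, Theorem 3.1, states that under the assumptions of Theorem 1.1, almost surely,

$$n^{r/d}e_r(a^{(n)},P)^r\longrightarrow K\,I^{1+r/d}\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\delta_{a_i}\Longrightarrow P_r .$$

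The constant $K$ depends only on $d,r,\beta$ and the norm. No regularity of $h$ is needed, and $P$ may have a singular part. We also find the exact limit of the $L^s$-error for $s<r+d$ (Theorem 4.1), treat sequences computed from a sample (Theorem 5.1), and prove (Theorem 5.2) that

$$1\le K/J_{r,d}\le(1-r/d)^{-d/(d-r)}\qquad(d>r).$$

These results appear to be new already for $k$-means++. Its worst-case approximation ratio is of order $\log n$ [AV], even in the plane [BJA], and was recently determined exactly by Reddy [Re]. The bi-criteria bounds of [ADK, We] give the order $n^{-r/d}$ in expectation, but no limit. By Theorem 3.1, the approximation ratio converges almost surely, to the same number $K/J_{r,d}$ for all the distributions above.

Sharp rates are known for independent points [Co, Yu], but one must then sample from $P_r$ to obtain the factor $I^{1+r/d}$. For $d=1$ and uniform $P$, our sequence is essentially a self-similar splitting of intervals, of the kind studied by Brennan and Durrett [BD]. Their analysis relies on the independent evolution of disjoint intervals, which has no counterpart for $d\ge2$.

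The proof uses a Poisson construction and chains of influence, as in the theory of random sequential packing [PY], together with a coupling of Doeblin type. The main new point is the following. While the cells shrink by a factor $2$, a perturbation crosses only a few cells, so the total distance it can ever travel is finite. A small region in which two sequences once agree on a fine net is therefore protected forever. Such an agreement has a fixed positive probability at each scale, so it eventually occurs. No smallness condition on $r$ or $\beta$ is needed.

The paper is organized as follows. Section 2 proves this loss of memory and constructs a universal local limit. Section 3 derives the sharp rate and the distribution of the points, and Section 4 treats distortion mismatch. Section 5 deals with sequences computed from samples and with the size of $K$. Section 6 returns to exact greedy sequences.

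## 2. Loss of memory: a universal local limit

We write $B(x,\rho)$ for the closed ball, $V_d=\lambda_d(B(0,1))$, and

$$m=(1+\beta)(d+r),\qquad \kappa=m-d=r+\beta(d+r).$$

The positive constants $c,C$ depend on $d,r,\beta$ and the norm, and on other data where indicated.

### 2.1 Construction in continuous time

Let $\mu$ be a finite measure with a finite moment of order $r$, and let $\Gamma$ be a finite non-empty set. Put

$$D(x)=d(x,\Gamma),\qquad \mathcal E=\int D^r d\mu,\qquad G(y)=\int\big(D(x)^r-\|x-y\|^r\big)_+\mu(dx),\qquad w=G^\beta D^r.$$

Thus $G(y)$ is the decrease of $\mathcal E$ when $y$ is added. All four quantities decrease when $\Gamma$ grows. Part (b) of the next lemma is a form of the micro-macro inequality of [GLP].

**Lemma 2.1.** *(a) If $D\le\rho$ on $B(y,\rho)$, then $G(y)\le\rho^r\mu(B(y,\rho))$. Moreover, $D(y)$ and $G(y)$ are unchanged if $(\mu,\Gamma)$ is replaced by a pair that coincides with it on $B(y,2\rho)$.*

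*(b) If $A$ has diameter at most $\rho$ and $\bar D:=\sup_AD\ge4\rho$, then on $A$*

$$G\ge c\,\mu(A)\bar D^r,\qquad w\ge c\,\mu(A)^\beta\bar D^{r(1+\beta)} .$$

*Proof.* (a) If $\|x-y\|\ge\rho$, let $x'$ be the point of the segment $[y,x]$ at distance $\rho$ from $y$. Then $D(x)\le D(x')+\|x-x'\|\le\|x-y\|$. So only $B(y,\rho)$ contributes to $G(y)$. On this ball, $D$ is determined by $\Gamma\cap B(y,2\rho)$.

(b) We have $D\ge\frac34\bar D$ on $A$, while distances within $A$ are at most $\frac14\bar D$. ∎

Let $\Pi$ be a Poisson process of points $(y,t,u)\in\mathbb R^d\times(0,\infty)^2$ with intensity $\mu(dy)\,dt\,du$. We call $t$ the time and $u$ the mark, and denote by $(\mathcal F_t)$ the natural filtration. Starting from $\Gamma_0$, examine the points in order of time. *Accept* $(y,t,u)$, that is, add $y$ to the grid, when $u\le w_{t-}(y)$. Here and below, the subscript $t$ refers to the current grid $\Gamma_t$.

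Only marks below $w_0$ matter, and $\int w_0\,d\mu\le\mathcal E_0^{1+\beta}<\infty$. So $(\Gamma_t)$ is a well-defined Markov jump process. When $\mu=P$ and $\Gamma_0=\{a_1\}$, its successive points form a $\beta$-greedy sequence.

**Scaling.** Replace $(\mu,\Gamma)$ by $\big(\theta^{-1}\rho^{-d}\mu(x+\rho\,\cdot),\,(\Gamma-x)/\rho\big)$. This divides $D$ by $\rho$, $G$ by $\theta\rho^{d+r}$, and the jump rates by $\theta^{1+\beta}\rho^m$. The process is therefore mapped to the process of the new pair, and elapsed times are multiplied by $\theta^{1+\beta}\rho^m$.

We say that $\mu$ is *$(b,\rho)$-regular* on a ball $B$ if $b^{-1}\le\mu(B')/\lambda_d(B')\le b$ for every ball $B'\subset B$ of radius at least $\rho/16$.

**Lemma 2.2 (Holes).** *Fix $t>0$. For a Borel set $A$ with $\mu(A)>0$, let $\xi_A$ be $t\mu(A)$ times the smallest mark of the points of $\Pi$ above $A$ up to time $t$. The $\xi_A$ are standard exponential variables, independent for disjoint sets.*

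*(a) If $A$ has diameter at most $\rho$ and $\sup_AD_t>4\rho$, then*

$$\mu(A)\sup_AD_t^r\le C(\xi_A/t)^{1/(1+\beta)}.$$

*(b) Let $\mu$ be $(b,\rho)$-regular on a ball $B$ of radius $R\ge\rho$. Then $D_t\le\rho$ on $B$, outside an event which is determined by $\Pi$ above $B$ and has probability at most $C(R/\rho)^d\exp(-ct\rho^m)$. The constants depend on $b$.*

*Proof.* (a) The set $A$ contains no point of $\Gamma_t$, so the point $y$ with the smallest mark was rejected. Its mark thus exceeds $w_t(y)$, and Lemma 2.1(b) applies.

(b) Cover $B$ by $C(R/\rho)^d$ sets $A=B\cap B(z,\rho/8)$ with $z\in B$. Each has diameter at most $\rho/4$ and contains a ball of radius $\rho/16$. By (a), $\sup_AD_t>\rho$ forces $\xi_A\ge ct\rho^m$. ∎

**Lemma 2.3 (Chains).** *Let two processes have measures that coincide and are $(b,\rho)$-regular on $B=B(x,R)$, and let them use the same Poisson points above $B$. Let $k\ge1$ satisfy $2k\rho<R$, and let $t_0<T$. There is an event, determined by the points above $B$ with times in $(t_0,T]$, of probability at most*

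$$C(R/\rho)^d\,(CT\rho^m/k)^k,$$

*outside which the following holds. If at time $t_0$ the grids coincide on $B$ and both distance functions are at most $\rho$ on $B$, then the grids coincide on $B(x,R-2k\rho)$ throughout $[t_0,T]$. The constants depend on $b$.*

*Proof.* Suppose the grids come to differ at $y_1\in B(x,R-2k\rho)$. Then a point $(y_1,t_1,u_1)$ with $t_1>t_0$ was accepted by exactly one process. By Lemma 2.1(a), $u_1\le C\rho^\kappa$, and just before $t_1$ the grids differed at some $y_2\in B(y_1,2\rho)$. Iterating gives $k$ points of $\Pi$ with

$$T\ge t_1>\dots>t_k>t_0,\qquad \|y_{i+1}-y_i\|\le2\rho,\qquad B(y_i,2\rho)\subset B,\qquad u_i\le C\rho^\kappa.$$

The expected number of such chains is at most $CR^d(C\rho^d)^{k-1}(CT\rho^\kappa)^k/k!$. ∎

### 2.2 Coupling

The next lemma says that agreement on a fine net persists forever.

**Lemma 2.4.** *For every $\eta>0$ there is $\rho_0\in(0,1)$ with the following property. Let two processes have measures equal to $\lambda_d$ on $B(0,1)$ and use the same Poisson points there. Suppose that their initial grids coincide on $B(0,1)$ and that both initial distance functions are at most $\rho_0$ on $B(0,1)$. Then, with probability at least $1-\eta$, the grids coincide on $B(0,1/2)$ at all times.*

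*Proof.* Put $\rho_i=2^{-i}\rho_0$, $k_i=\lceil\rho_i^{-1/2}\rceil$, $T_0=0$, and $T_i=\rho_i^{-m-1/4}$ for $i\ge1$. Let $R_0=1$ and $R_{i+1}=R_i-2k_i\rho_i$. If $\rho_0$ is small, then $R_i\ge1/2$ for all $i$.

For $i\ge1$, Lemma 2.2(b) shows that both distance functions are at most $\rho_i$ on $B(0,1)$ at time $T_i$, except with probability $C\rho_i^{-d}\exp(-c\rho_i^{-1/4})$. Lemma 2.3 then carries agreement on $B(0,R_i)$ at time $T_i$ to agreement on $B(0,R_{i+1})$ throughout $[T_i,T_{i+1}]$, except with probability $C\rho_i^{-d}(C\rho_i^{1/4})^{k_i}$. The sum of all these probabilities tends to $0$ with $\rho_0$. ∎

Call a pair $(\mu,\Gamma_0)$ *$\delta$-admissible* if

$$\mu=\lambda_d\ \text{ on }B(0,2),\qquad D_0\le1\ \text{ on }B(0,2),\qquad D_0(0)\ge\delta .$$

For such a pair, Lemmas 2.1(a) and 2.2(b) give, for $y\in B(0,1)$ and $\rho>0$,

$$\mathbb P\big(D_t(y)>\rho\ \text{ or }\ G_t(y)>V_d\rho^{d+r}\big)\le Ce^{-ct\rho^m}.\tag{2.1}$$

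For $\rho\ge1$ the event is empty. It follows that $\mathbb E\,w_t(y)\le Ct^{-\kappa/m}$. Counting the points accepted in $B(0,\rho)$, we get, for $\rho<\delta$,

$$\mathbb P(D_t(0)\le\rho)\le\int_0^t\!\!\int_{B(0,\rho)}\mathbb E\,w_\theta(y)\,dy\,d\theta\le C\rho^dt^{d/m}.\tag{2.2}$$

**Proposition 2.5.** *For all $\delta,\eta>0$ there are $T,\rho>0$ with the following property. Consider two processes associated with $\delta$-admissible pairs and using the same Poisson points above $B(0,2)$. With probability at least $1-\eta$, their grids coincide on $B(0,\rho)$ at all times $t\ge T$.*

*Proof.* Take $\rho_0$ from Lemma 2.4 with $\eta/3$ in place of $\eta$, and let $\varepsilon\in(0,1/2)$.

**Step 1: Favourable scales.** Let $t_k=2^{mk}$. Call $k$ *favourable* if both processes satisfy

$$D_{t_k}(0)>2\varepsilon2^{-k}\qquad\text{and}\qquad D_{t_k}\le2^{-k}/\varepsilon\ \text{ on }B(0,2^{1-k}/\varepsilon).$$

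By (2.2) and Lemma 2.2(b), each $k\ge k_0(\delta,\varepsilon)$ is favourable with probability at least $1-C\varepsilon^d$. Fix $\varepsilon$ so that $2C\varepsilon^d\le\eta/3$.

**Step 2: Planting a common net.** Rescale space by $2^{-k}$, so that $(t_k,2t_k]$ becomes $(1,2]$. If $k$ is favourable, neither grid meets $B(0,2\varepsilon)$ at time $1$. By Lemma 2.1(a), from then on both processes satisfy $w\le\overline w:=V_d^\beta\varepsilon^{-\kappa}$ on this ball.

Let $\sigma=\varepsilon\rho_0/2$, and let $S$ be a maximal $\sigma$-separated subset of $B(0,\varepsilon)$. By Lemma 2.1(b), applied to $B(y,\sigma/16)$, there is $\underline w\in(0,\overline w)$ such that $D(y)\ge\sigma/2$ implies $w(y)\ge\underline w$ for $y\in B(0,2\varepsilon)$.

Let $\mathcal N_k$ be the event that, within $B(0,2\varepsilon)\times(1,2]\times(0,\overline w]$, the process $\Pi$ has exactly one point in each set

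$$B(z,\sigma/4)\times(1,2]\times(0,\underline w],\qquad z\in S,$$

and no other point. This event is independent of $\mathcal F_{t_k}$. Its probability $p\in(0,1)$ depends neither on $k$ nor on the two pairs.

Call $k$ *successful* if it is favourable and $\mathcal N_k$ occurs. The prescribed points are at distance at least $\sigma/2$ from each other and from the complement of $B(0,2\varepsilon)$. So on a success both processes accept all of them, and accept nothing else in $B(0,2\varepsilon)$. At time $2$ the grids coincide on $B(0,\varepsilon)$, and both distance functions are at most $5\sigma/4\le\varepsilon\rho_0$ there. After a further rescaling by $\varepsilon$, these are the hypotheses of Lemma 2.4.

**Step 3: Conclusion.** Let $X$ be the number of favourable indices in $\{k_0,\dots,k_0+n-1\}$. Markov's inequality gives $\mathbb P(X<n/2)\le\eta/3$. Since $2t_k\le t_{k+1}$, successive conditioning gives

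$$\mathbb E\big[(1-p)^{-X}\mathbf 1_{\{\text{no success among these indices}\}}\big]=1 .$$

Hence the probability of no success is at most $\eta/3+(1-p)^{n/2}$, which is at most $2\eta/3$ for large $n$. Apply the Markov property and Lemma 2.4 at the first success. The claim follows with $T=t_{k_0+n}$ and $\rho=\varepsilon2^{-k_0-n-1}$. ∎

**Proposition 2.6.** *There is a random vector $(\mathsf D,\mathsf G)$, with positive coordinates and finite moments of all orders, such that*

$$Y_t:=\big(t^{1/m}D_t(0),\ t^{(d+r)/m}G_t(0)\big)\longrightarrow(\mathsf D,\mathsf G)\quad\text{in distribution as }t\to\infty.$$

*For each $\delta>0$, the convergence is uniform over $\delta$-admissible pairs in the Prokhorov distance.*

*Proof.* By (2.1), the laws of all the $Y_t$ form a tight family. By Proposition 2.5 and Lemmas 2.1(a) and 2.2(b), two coupled $\delta$-admissible processes satisfy $\mathbb P(Y_t\ne Y'_t)\to0$, uniformly in the pairs. It thus suffices to prove convergence for one pair.

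Fix $\eta>0$. Choose $L$ large and then $\delta'$ small. By Lemma 2.2(b) and (2.2), for all large $\theta$, the pair $(\mu,\Gamma_\theta)$ rescaled by $\rho=L\theta^{-1/m}$ is $\delta'$-admissible with probability at least $1-\eta$.

Given $T$, put $t=\theta+T\rho^{-m}=\theta(1+TL^{-m})$. By the Markov property and scaling, $Y_t$ is the vector $Y'_T$ of the rescaled pair, with its coordinates multiplied by $(1+L^m/T)^{1/m}$ and $(1+L^m/T)^{(d+r)/m}$. If $T$ is large enough, the first paragraph shows that the law of $Y_t$ is within $3\eta$ of that of $Y_T$ for all large $t$. These laws therefore form a Cauchy family, and they converge.

The moment bounds follow from (2.1). We have $\mathsf D>0$ by (2.2), and $\mathsf G\ge c\,\mathsf D^{d+r}$ by Lemma 2.1(b). ∎

## 3. Rate optimality: sharp asymptotics

Define the finite positive constants

$$\Lambda=\frac md\,\mathbb E[\mathsf G^\beta\mathsf D^r],\qquad K_s=\Lambda^{s/d}\,\mathbb E[\mathsf D^s]\quad(s>0),\qquad K=K_r .$$

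**Theorem 3.1.** *Let $P$ have a finite moment of some order $q>r$, with $h\not\equiv0$. Let $(a_n)$ be a $\beta$-greedy sequence for $P$, where $\beta\in[0,\infty)$ and $a_1\in\mathbb R^d$ are arbitrary.*

*(a) Almost surely and in every $L^p$, $p<\infty$,*

$$n^{r/d}e_r(a^{(n)},P)^r\longrightarrow K\,I^{1+r/d}.$$

*(b) Almost surely, $\frac1n\sum_{i\le n}\delta_{a_i}$ converges weakly to $P_r$.*

With Section 5 in view, we allow the measure to vary. Consider probability measures $\mu_j$, a bounded sequence of starting points, and positive numbers $\ell_j=O(2^{-j})$ such that

- **(A1)** $\sup_j\int\|x\|^q\mu_j(dx)<\infty$;
- **(A2)** for $\lambda_d$-almost every $x$, $\ \ell_j^{-d}\mu_j(x+\ell_j\,\cdot)\to h(x)\lambda_d$ vaguely.

These assumptions survive multiplication of $\ell_j$ by a constant. They hold for $\mu_j=P$, by the differentiation theorem for measures. We usually omit $j$ and write $t=\ell^{-m}$, so that $t^{-1/(1+\beta)}=\ell^{d+r}$.

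Constants may now depend on $q$ and on the bounds on the moments and starting points. All almost sure statements below come from the Borel–Cantelli lemma, so the dependence between different $j$ is irrelevant.

We consider exponents $s$ with

$$0<s<r+d,\qquad q>\frac{sd}{d+r-s}.\tag{3.1}$$

This holds for every $s\le r$. By Hölder's inequality, it implies $\int_{\{h>0\}}h^{1-s/(d+r)}d\lambda_d<\infty$. Write $\langle x\rangle=\max(1,\|x\|)$.

### 3.1 A priori bounds

**Lemma 3.2.** *Let $s\ge r$ satisfy (3.1), and fix $\gamma$ with $\frac d{d+r-s}<\gamma<\frac qs$. For $L\ge1$ and any $t=\ell^{-m}\ge1$, put*

$$W=\int(D_t/\ell)^s\,\mathbf 1_{\{D_t(x)>4L\langle x\rangle^\gamma\ell\}}\,\mu(dx).$$

*Then $\|W\|_p\le C_pL^{s-r-d}$ and $\mathbb P(W>CL^{s-r-d})\le C_Lt^{-c}$, with constants depending also on $s$ and $\gamma$.*

*Proof.* Note that $\gamma>1$. On the shell $S_k=\{2^k\le\langle x\rangle<2^{k+1}\}$ we have $D_t\le C2^k$. Call $(k,\rho)$ a *level* if $\rho=2^iL2^{k\gamma}\ell$ for an integer $i\ge0$ and $\rho\le C2^k$. For each level, split $S_k$ into $n_{k,\rho}\le C(2^k/\rho)^d$ sets of diameter at most $\rho$, and discard those of zero mass. By Lemma 2.2(a),

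$$\int_{S_k\cap\{4\rho<D_t\le8\rho\}}(D_t/\ell)^sd\mu\le b_\rho\sum_A(1+\xi_A),\qquad b_\rho=C\ell^{d+r-s}\rho^{s-r}.$$

Let $W^*\ge W$ be the sum of the right-hand sides over all levels. Since $\gamma(d+r-s)>d$,

$$\sum b_\rho n_{k,\rho}\le C\sum_{k\ge0}2^{kd}(L2^{k\gamma})^{s-r-d}\le CL^{s-r-d}.$$

This proves the moment bounds.

Every level satisfies $\rho\le C2^k\le C\ell^{-1/(\gamma-1)}$. Hence there are $O(\log^2(2/\ell))$ levels, and $b_\rho\le C\ell^{\,d+r-s-(s-r)/(\gamma-1)}$, where the exponent is positive. By independence within each level, the standard deviation of $W^*$ is at most

$$\sum b_\rho\sqrt{n_{k,\rho}}\le\Big(\sum b_\rho n_{k,\rho}\Big)^{1/2}\Big(\sum b_\rho\Big)^{1/2}\le C\ell^c.$$

Chebyshev's inequality completes the proof. ∎

**Lemma 3.3.** *For all $t\ge1$,*

$$\|\mathcal E_t\|_p\le C_pt^{-r/m},\qquad \big\||\Gamma_t|\big\|_p\le C_pt^{d/m},$$

$$\mathbb P(\mathcal E_t>Ct^{-r/m})+\mathbb P(|\Gamma_t|>Ct^{d/m})\le Ct^{-c}.$$

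*Proof.* The bounds on $\mathcal E_t$ follow from (A1) and Lemma 3.2 with $s=r$ and $L=1$.

Among the points accepted during $(t,2t]$, at most $t^{1/(1+\beta)}\mathcal E_t$ have a gain larger than $t^{-1/(1+\beta)}$. The others have marks at most $t^{-\beta/(1+\beta)}D_t(y)^r$. Given $\mathcal F_t$, their number is dominated by a Poisson variable of mean $t^{1/(1+\beta)}\mathcal E_t$. Since $\frac1{1+\beta}-\frac rm=\frac dm$, both bounds claimed for $|\Gamma_t|$ hold for $|\Gamma_{2t}\setminus\Gamma_t|$.

Moreover, $|\Gamma_2|-1$ is dominated by a Poisson variable of bounded mean. Summing over dyadic intervals gives the moment bound. For the probability bound, sum over the dyadic intervals between $\sqrt t$ and $t$, and apply Markov's inequality to $|\Gamma_{2\sqrt t}|$. ∎

### 3.2 Laws of large numbers

**Proposition 3.4.** *Let $s$ satisfy (3.1). Let $f$ be continuous on $[0,\infty)^2$ with $|f(a,g)|\le Ca^s$, and let $\phi$ be bounded and continuous. Almost surely, as $j\to\infty$,*

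$$\int\phi\ f\Big(\frac{D_t}{\ell},\frac{G_t}{\ell^{d+r}}\Big)d\mu\longrightarrow\int\phi\,\bar F\,d\lambda_d,$$

*where $\bar F=h\ \mathbb Ef\big(h^{-1/(d+r)}\mathsf D,\mathsf G\big)$ on $\{h>0\}$ and $\bar F=0$ elsewhere.*

*Proof.* **Step 1: Truncation.** Apply Lemma 3.2 with the exponent $s'=\max(s,r)$. Almost surely for large $j$, the set $\{D_t>4L\langle x\rangle^\gamma\ell\}$ contributes at most $CL^{s'-r-d}$ to the left-hand side. On its complement the integrand is at most $CL^s\langle x\rangle^{\gamma s}$. By (A1), the part of this complement where $\|x\|>R$ contributes at most $CL^sR^{\gamma s-q}$.

Choose $L$ and then $R$ large. We may then cut off $\phi$ in $x$ and $f$ in $a$ at an arbitrarily small cost. The same holds on the right-hand side, by dominated convergence. So we assume that $\phi$ has compact support and that $f$ is bounded.

**Step 2: Reduction to a regular set.** Put

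$$H(x)=\frac{\mu(B(x,\ell))}{V_d\ell^d},\qquad F(x)=\frac1{V_d\ell^d}\int_{B(x,\ell)}f\Big(\frac{D_t}{\ell},\frac{G_t}{\ell^{d+r}}\Big)d\mu .$$

By Fubini's theorem and the uniform continuity of $\phi$, the left-hand side equals $\int\phi F\,d\lambda_d+o(1)$. Also $|F|\le CH$, and $H\to h$ almost everywhere.

A subset of $\{H>M\}$ whose points are more than $2\ell$ apart has at most $(MV_d\ell^d)^{-1}$ elements. Hence the closed $\ell$-neighbourhood $U$ of $\{H>M\}$ can be split into at most $C(\varepsilon\ell)^{-d}/M$ sets of diameter at most $\varepsilon\ell$. Lemma 2.2(a) and Chebyshev's inequality give, almost surely,

$$\limsup_j\mu\big(U\cap\{D_t>4\varepsilon\ell\}\big)\le C\varepsilon^{-d-r}/M .$$

Therefore

$$\limsup_j\int_{\{H>M\}}|F|\,d\lambda_d\le C\varepsilon^s+C\varepsilon^{-d-r}/M,$$

which can be made arbitrarily small. For a bounded set $A$, the integral of $|F|$ over $A\cap\{H\le M\}$ is asymptotically at most $C\int_Ah\,d\lambda_d$.

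By Egorov's theorem, it is thus enough to prove that

$$\int_{\mathcal K}\phi\,(F-\bar F)\,d\lambda_d\to0\quad\text{almost surely},\tag{3.2}$$

where $\mathcal K$ is a compact set on which $h$ is bounded above and away from $0$, and on which (A2) holds uniformly in a metric for vague convergence. Constants now depend also on $\mathcal K$, $f$ and $\phi$.

We use the following consequence of Chebyshev's inequality:

> (FR) Let $Z(x)$, $x\in\mathcal K$, be uniformly bounded. Suppose that, given a $\sigma$-field $\mathcal G$, values at distance larger than a fixed multiple of $\ell$ are independent. Then $\int_{\mathcal K}(Z-\mathbb E[Z|\mathcal G])\,d\lambda_d$ has variance $O(\ell^d)$, so it tends to $0$ almost surely.

**Step 3: Good locations.** Fix $\eta>0$. We choose, in this order, $L$ large, $\delta$ small, $\tau$ small and $L'\ge L$ large, and then let $j\to\infty$. Put

$$t'=\tau t,\qquad \rho=L\,t'^{-1/m},\qquad \rho'=L'\,t'^{-1/m},\qquad k=\lceil L'^{\,m+1}\rceil,\qquad B_x=B(x,4k\rho').$$

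All these lengths are fixed multiples of $\ell$. So, for large $j$, the measure $\mu$ is $(b,\ell)$-regular on every $B_x$ with $x\in\mathcal K$, where $b$ depends only on $\mathcal K$. Call $x\in\mathcal K$ *good* if

$$D_{t'}\le\rho\ \text{ on }B(x,3\rho),\qquad D_{t'}(x)\ge2\delta\rho,\qquad D_{t'}\le\rho'\ \text{ on }B_x .$$

Apply (FR) to the indicators of the local events of Lemma 2.2(b), for the first and third conditions. The second condition fails on a set of measure at most $|\Gamma_{t'}|V_d(2\delta\rho)^d$, which Lemma 3.3 controls. Almost surely, the measure of the set of non-good $x$ has upper limit at most

$$Ce^{-cL^m}+C(\delta L)^d+Ck^de^{-cL'^m}.$$

This is at most $\eta$ for suitable $L$ and $\delta$, whatever $\tau$ is, provided $L'$ is large.

**Step 4: Localization.** For good $x$, run a second process on $[t',t]$. It starts from $\Gamma_{t'}$ and uses the measure $\mu|_{B_x}$ and the points of $\Pi$ above $B_x$. Let $\widetilde F(x)$ be the corresponding value of $F(x)$.

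By Lemmas 2.3 and 2.1(a), $\widetilde F(x)=F(x)$ outside an event determined by $\Pi$ above $B_x$ during $(t',t]$. This event has probability at most $Ck^d(C/(\tau L'))^k$, which is at most $\eta$ once $L'$ is large.

Apply (FR), with $\mathcal G=\mathcal F_{t'}$, to the indicators of these events and to $\phi\widetilde F\,\mathbf 1_{\{\text{good}\}}$. Almost surely,

$$\limsup_j\Big|\int_{\mathcal K}\phi F\,d\lambda_d-\int_{\{\text{good}\}}\phi\ \mathbb E[\widetilde F\,|\,\mathcal F_{t'}]\,d\lambda_d\Big|\le C\eta.\tag{3.3}$$

**Step 5: The conditional mean.** Rescale around a good $x$ by $\ell$. The second process now lives on a fixed ball $B$ and runs for time $1-\tau$. Its measure is $\nu=\ell^{-d}\mu(x+\ell\,\cdot)|_B$. It depends on the initial grid only through $D|_B$. This function is $1$-Lipschitz and bounded by $\rho'/\ell$, so it ranges over a fixed compact subset of $C(B)$.

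Expand $\mathbb E[\widetilde F(x)|\mathcal F_{t'}]$ according to the number $i$ of jumps. The $i$-th term is an integral against $\nu^{\otimes i}$ and over the ordered jump times, and it is bounded by $C'^{\,i+1}/i!$ for a constant $C'$ independent of $j$ and $x$. The quantity $G(y)$ is jointly continuous in $(D|_B,\nu,y)$, with the weak topology on $\nu$. Hence the sum is continuous in $(D|_B,\nu)$ at every $\nu$ that does not charge the unit sphere.

By compactness and the uniformity in (A2), we may replace $\mu|_{B_x}$ by $h(x)\lambda_d|_{B_x}$, with an error tending to $0$ uniformly over good $x$.

After this replacement, the conditional mean is $h(x)$ times the average over $y\in B(x,\ell)$ of $\mathbb Ef(D_t(y)/\ell,G_t(y)/\ell^{d+r})$. If $\tau$ is small, then $\ell\le\delta\rho$. Rescaling around $y$ by $\rho$, with $\theta=h(x)$, then produces a $\delta$-admissible pair. It is observed at time

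$$T=(\tau^{-1}-1)L^mh(x)^{1+\beta},$$

and in the notation of Proposition 2.6,

$$\Big(\frac{D_t(y)}\ell,\frac{G_t(y)}{\ell^{d+r}}\Big)=\Big((1-\tau)^{-\frac1m}h(x)^{-\frac1{d+r}}Y_T^{(1)},\ (1-\tau)^{-\frac{d+r}m}Y_T^{(2)}\Big).$$

By Proposition 2.6, for small $\tau$ the conditional mean is within $\eta$ of $\bar F(x)$, uniformly over good $x$. This choice of $\tau$ does not depend on $L'$. Together with (3.3), this proves (3.2). ∎

**Proposition 3.5.** *For bounded continuous $\phi$, almost surely,*

$$\ell^d\sum_{a\in\Gamma_t}\phi(a)\longrightarrow\Lambda I\int\phi\,dP_r .$$

*Proof.* By Lemma 3.3, applied at dyadic times, almost surely for large $j$,

$$\mathcal E_\theta\le C\theta^{-r/m}\quad\text{for all }\theta\in[\sqrt t,t],\qquad|\Gamma_{\sqrt t}|=o(\ell^{-d}).\tag{3.4}$$

Fix $M$ and put

$$w^M_\theta=\big(G_\theta\wedge M\theta^{-1/(1+\beta)}\big)^\beta D_\theta^r\le w_\theta.$$

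Let $Z$ be the sum of $\phi(y)$ over the points $(y,\theta,u)$ of $\Pi$ with $\theta\in(\sqrt t,t]$ and $u\le w^M_{\theta-}(y)$. All these points are accepted. Any other point accepted in this period has a gain larger than $M\theta^{-1/(1+\beta)}$. By (3.4) and dyadic summation, there are at most $C\ell^{-d}/M$ such points.

The difference between $Z$ and its compensator has variance at most $\|\phi\|_\infty^2\mathbb E|\Gamma_t|\le C\ell^{-d}$. It is therefore $o(\ell^{-d})$ almost surely. The compensator is

$$\int_{\sqrt t}^t\!\int\phi\,w^M_\theta\,d\mu\,d\theta=\ell^{-d}\int_{t^{-1/2}}^1\tau^{-\kappa/m}\Psi_j(\tau)\,d\tau .$$

Here $\Psi_j(\tau)$ is the left-hand side of Proposition 3.4 at time $\tau t$, for $f(a,g)=a^r(g\wedge M)^\beta$.

By (3.4), the $\Psi_j$ are eventually uniformly bounded on the range of integration. By Proposition 3.4 and Fubini's theorem, almost surely they converge for almost every $\tau$ to

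$$\mathbb E[\mathsf D^r(\mathsf G\wedge M)^\beta]\ I\int\phi\,dP_r.$$

Since $\int_0^1\tau^{-\kappa/m}d\tau=m/d$, we conclude by dominated convergence and then by letting $M\to\infty$. ∎

**Proof of Theorem 3.1.** Use one process with measure $P$, and apply Propositions 3.4 and 3.5 with $\ell_j=\sigma2^{-j}$ for every rational $\sigma>0$. For $\phi\ge0$, the quantities $\sum_{a\in\Gamma_t}\phi(a)$ and $\int\phi D_t^s\,dP$ are monotone in $t$. So the limits hold along all real $t\to\infty$. Almost surely,

$$t^{-d/m}\sum_{a\in\Gamma_t}\phi(a)\to\Lambda I\int\phi\,dP_r,\qquad t^{s/m}\int\phi D_t^s\,dP\to\mathbb E[\mathsf D^s]\int_{\{h>0\}}\phi\,h^{1-\frac s{d+r}}d\lambda_d.\tag{3.5}$$

In particular, the arrival time $T_n$ of $a_n$ satisfies $n\sim\Lambda I\,T_n^{d/m}$. Evaluate (3.5) at $T_n$, with $s=r$, for $\phi=1$ and a countable convergence-determining family of functions. This gives (b) and the almost sure part of (a).

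It remains to show that $Z_n=n^{r/d}e_r(a^{(n)},P)^r$ is bounded in every $L^p$. For $z\ge1$, define $t$ by $t^{d/m}=nz^{-d/(2r)}$. If $t\ge1$, Lemma 3.3 gives, for every $p$,

$$\mathbb P(Z_n>z)\le\mathbb P(|\Gamma_t|>n)+\mathbb P(\mathcal E_t>zn^{-r/d})\le C_p\big(z^{-pd/(2r)}+z^{-p/2}\big).$$

If $t<1$, then $Z_n\le\mathcal E_0\sqrt z$, so the probability vanishes for $z>\mathcal E_0^2$. ∎

## 4. Distortion mismatch

We now measure the error of the same sequence in $L^s$. The moment threshold below is the one that appears in the upper bounds of [GLP] and [ELP]. Here we obtain a limit, and also the spatial distribution of the error.

**Theorem 4.1.** *In the setting of Theorem 3.1, let $0<s<r+d$ and assume that $q>sd/(d+r-s)$. Almost surely, for every bounded continuous $\phi$,*

$$n^{s/d}\int\phi(x)\,d(x,a^{(n)})^s\,P(dx)\longrightarrow K_s\,I^{s/d}\int_{\{h>0\}}\phi\,h^{1-\frac s{d+r}}\,d\lambda_d .$$

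*In particular, $n^{1/d}e_s(a^{(n)},P)$ converges almost surely to a finite positive constant.*

*Proof.* The second limit in (3.5) holds for every $s$ satisfying (3.1). Evaluate it at $T_n$, for $\phi=1$ and a countable convergence-determining family, and use $n\sim\Lambda I\,T_n^{d/m}$. ∎

## 5. Algorithmics

### 5.1 Sequences computed from a sample

In practice, $P$ is often replaced by the empirical measure $P_N$ of independent variables $X_1,\dots,X_N$ with distribution $P$. A $\beta$-greedy step is then a weighted draw among the sample points. The same asymptotics hold as long as the number of sample points per cell tends to infinity.

**Theorem 5.1.** *Let $P$ be as in Theorem 3.1, and let $n=n(N)\to\infty$ with $n/N\to0$. Let $a^{(n)}$ consist of the first $n$ points of a $\beta$-greedy sequence for $P_N$, started at $X_1$. These points are defined with probability tending to $1$. In probability, for every bounded continuous $\phi$,*

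$$n^{r/d}e_r(a^{(n)},P_N)^r\to K\,I^{1+r/d},\qquad\frac1n\sum_{i\le n}\phi(a_i)\to\int\phi\,dP_r .$$

*Proof.* Put $\ell=n^{-1/d}$, and let $\psi$ be continuous with compact support. For almost every $x$, the variable

$$\ell^{-d}\int\psi\big((y-x)/\ell\big)\,P_N(dy)$$

has mean tending to $h(x)\int\psi\,d\lambda_d$ and variance $O(n/N)$. It therefore converges locally in $\mathbb P\otimes\lambda_d$-measure.

By a diagonal argument over a countable family of functions $\psi$, every subsequence has a further subsequence along which $\ell_j\le2^{-j}$ and (A2) holds almost surely. Condition (A1) holds by the strong law of large numbers.

Condition on the sample, and apply Propositions 3.4 and 3.5 at the times $\sigma\ell_j^{-m}$. We have $|\Gamma_{\sigma\ell_j^{-m}}|\sim\Lambda I\sigma^{d/m}n$. So $a^{(n)}$ eventually lies between the grids given by any two values of $\sigma$ on either side of $(\Lambda I)^{-m/d}$. Monotonicity gives both limits almost surely along the subsequence, first for $\phi\ge0$ and then by linearity. Convergence in probability follows. ∎

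### 5.2 The size of the constant

**Theorem 5.2.** *For every norm and every $\beta\in[0,\infty)$, we have $K\ge J_{r,d}$. If $d>r$, then*

$$K\le(1-r/d)^{-d/(d-r)}\,J_{r,d}.$$

*Proof.* The first claim follows from Theorems 1.1 and 3.1. For the second, put $\alpha=r/d<1$ and let $P$ be uniform on $Q=[0,1]^d$.

**Step 1: A rearrangement bound.** For an $n$-point grid, $\lambda_d(D^r\le z)\le nV_dz^{1/\alpha}$. So any function $\chi$ with $0\le\chi\le1$ and integral $\pi$ satisfies

$$\int\chi D^rd\lambda_d\ge\int_0^\infty(\pi-nV_dz^{1/\alpha})_+\,dz=\frac{\pi^{1+\alpha}}{(1+\alpha)(nV_d)^\alpha}.\tag{5.1}$$

With $\chi=\mathbf 1_Q$, this is the classical bound $J_{r,d}\ge V_d^{-\alpha}/(1+\alpha)$.

**Step 2: The mean gain.** Let $D$, $G$ and $\mathcal E$ refer to $a^{(n)}$. Since $G$ and $G^\beta$ are similarly ordered, the conditional mean $\bar g_n$ of the next gain satisfies

$$\bar g_n=\frac{\int_QG^{1+\beta}D^r}{\int_QG^\beta D^r}\ge\frac1{\mathcal E}\int_QGD^r .$$

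Let $Q'$ be a smaller concentric cube. Put $U_z=\{x\in Q':D(x)^r>z\}$, $\pi(z)=\lambda_d(U_z)$ and $\mathcal E'=\int_{Q'}D^r=\int_0^\infty\pi(z)\,dz$. Then

$$G(y)\ge\int_0^\infty V_dz^{1/\alpha}\chi_z(y)\,dz,\qquad\chi_z(y)=\frac{\lambda_d(U_z\cap B(y,z^{1/r}))}{V_dz^{1/\alpha}} .$$

The function $\chi_z$ takes values in $[0,1]$ and has integral $\pi(z)$. Almost surely $\sup_QD\to0$, so for large $n$ all the $\chi_z$ are supported in $Q$. By (5.1),

$$\int_QGD^r\ge\frac{V_d}{(1+\alpha)(nV_d)^\alpha}\int_0^\infty z^{1/\alpha}\pi(z)^{1+\alpha}dz.$$

Put $z_1=(1-\alpha^2)\mathcal E'$. The function $\pi^*(z)=\min(1,(z_1/z)^{1/\alpha^2})$ has the same integral as $\pi$. For each $z$, it minimizes $p\mapsto z^{1/\alpha}p^{1+\alpha}-(1+\alpha)z_1^{1/\alpha}p$ over $[0,1]$. Hence

$$\int_0^\infty z^{1/\alpha}\pi^{1+\alpha}dz\ge\int_0^\infty z^{1/\alpha}(\pi^*)^{1+\alpha}dz=\alpha(1-\alpha^2)^{1/\alpha}\,\mathcal E'^{\,1+1/\alpha}.$$

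**Step 3: Passing to the limit.** By Theorem 4.1, $n^\alpha\mathcal E\to K$ and $n^\alpha\mathcal E'\to K\lambda_d(Q')$ almost surely. Letting $Q'$ increase to $Q$, we get

$$\liminf_n n^{1+\alpha}\bar g_n\ge\frac\alpha{1+\alpha}V_d^{1-\alpha}(1-\alpha^2)^{1/\alpha}K^{1/\alpha}.$$

On the other hand, $\sum_{i\ge n}\mathbb E\bar g_i=\mathbb E\,e_r(a^{(n)},P)^r\sim Kn^{-\alpha}$ by Theorem 3.1(a). By Fatou's lemma, the right-hand side above is at most $\alpha K$. Rearranging,

$$K\le\frac{V_d^{-\alpha}}{1+\alpha}\,(1-\alpha)^{-1/(1-\alpha)},$$

and Step 1 concludes. ∎

**Remark 5.3.** For $k$-means++, the limiting approximation ratio is thus at most $1.33$ in dimension $10$ and at most $1.021$ in dimension $100$. These are statements about the limit $n\to\infty$ at fixed $d$. We make no claim about the speed of convergence.

## 6. Further properties: exact greedy sequences

The restriction $\beta<\infty$ in Theorem 3.1 cannot be removed. The next result complements the example of [BBSS]. It covers the normal, uniform, exponential and Laplace distributions tested in [ELP].

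**Theorem 6.1.** *Let $d=1$ and $r=2$. Suppose that $P$ has a finite second moment and that its restriction to some open interval has a positive Hölder continuous density. For every exact greedy sequence, either $n^2e_2(a^{(n)},P)^2$ has no finite limit, or the measures $\frac1n\sum_{i\le n}\delta_{a_i}$ do not converge weakly.*

*Proof.* Suppose that $n^2e_2(a^{(n)},P)^2\to A<\infty$. Then $A>0$, by Theorem 1.1 applied to $P$ conditioned on a compact interval. The gains $g_n=\max G_n$ are non-increasing, so the monotone density theorem gives $n^3g_n\to2A$.

Work in a compact subinterval on which $h$ is positive and $\varepsilon$-Hölder. The points $a_n$ are dense there, since the error tends to $0$. Call an interval $(z,z+l)$ between two consecutive points a *gap*. Inside a gap, the gain depends only on that gap and equals

$$G(z+\theta l)=\tfrac14h(z)\,l^3\,\theta(1-\theta)\,\big(1+O(l^\varepsilon)\big).$$

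So the gap is eventually split, at $\theta=\frac12+O(l^{\varepsilon/2})$. These relative errors are summable over successive generations. We can therefore choose a gap $J$ and $g>0$ such that every $k$-th generation descendant of $J$ has length comparable to $2^{-k}$ and maximal gain in $[\frac12,2]\cdot8^{-k}g$.

Let $k$ be large, and let $n$ satisfy $\frac14<8^kg_n/g<\frac12$. Since $g_n$ is the largest available gain, all descendants of generation at most $k$ have already been split. Since the gains are non-increasing, no descendant of a later generation has been split. Thus $a^{(n)}\cap J$ is the same set for all these $n$. As $n^3g_n\to2A$, they include all integers in an interval $[c_12^k,c_22^k]$, where $0<c_1<c_2$ do not depend on $k$.

Take $\phi$ continuous, positive on $J$ and zero elsewhere. On this range of $n$, the sum $\sum_{i\le n}\phi(a_i)$ is constant and at least $c2^k$. Hence $\frac1n\sum_{i\le n}\phi(a_i)$ does not converge. ∎

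**Remark 6.2.** An exact greedy sequence on the line remembers forever the lengths of its early gaps, whereas Proposition 2.5 shows that every finite $\beta$ erases such information. Whether exact greedy sequences can satisfy both conclusions of Theorem 3.1 in dimension $d\ge2$ is not decided here. Neither is the behaviour of $K$ as $\beta\to\infty$.
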